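\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{Common splitting fields of Brauer classes on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong proved that a Brauer class of order $n$ on a complex surface is split by a field extension of degree $n$. We study extensions which split all the classes of order dividing $n$ at once. For a K3 surface of degree $2d$ and $n$ prime to $2d$, the greatest common divisor of their degrees divides $n^2$. The same bound holds for all $n$ on elliptic and abelian surfaces, and up to a constant for all $n$ on every K3 surface.
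\end{abstract}

\maketitle

\section{Introduction}

A finite extension $L$ of a field $F$ splits a subgroup $B\subset\Br(F)$ if every element of $B$ vanishes in $\Br(L)$. The index of $B$ is the greatest common divisor of the degrees of these extensions. When $F$ is the function field of a complex surface and $B$ is cyclic of order $n$, the index is $n$ by de Jong's theorem \cite{dJ}. The generalized period--index problem asks for a bound $n^e$ for finite groups $B$ killed by $n$, with $e$ independent of $B$. Gosavi \cite{Go}, who works with the minimal degree rather than the greatest common divisor, gave such bounds for curves over complete discretely valued fields (cf.\ \cite{Ka} for general fields). For complex surfaces no such bound is known to us. Chapman and Tignol \cite{CT} found four quaternion algebras over $\C(x,y)$ with no common quadratic splitting field, so de Jong's theorem does not extend as it stands. The natural guess is $e=2$, because in characteristic $p$ the Frobenius of a surface has degree $p^2$ and kills all $p$-torsion classes.

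In this paper we consider the group $B=\Br(X)[n]$ of all unramified $n$-torsion classes on a surface $X$ which is not of general type. If $X$ is a K3 surface with Picard number $\rho$, then $B\simeq(\Z/n\Z)^{22-\rho}$, and splitting one generator at a time gives the exponent $22-\rho$. Multiplication by $n$ on the Jacobians of a family of curves, a tool used for a single class in \cite{HM}, gives an exponent which grows with the genus. We obtain the exponent $2$. Let $\nu(X)$ be the greatest common divisor of the numbers $\beta^2$, $\beta\in\NS(X)$. Our results are the following.
$$
\begin{array}{l|l|l}
X&n&\text{the index of }\Br(X)[n]\text{ divides}\\
\hline
\text{K3}&\text{prime to }\nu(X)&n^2\\
\text{K3}&\text{arbitrary}&\delta(X)\,n^2\\
\text{with a genus one fibration}&\text{arbitrary}&n^2\\
\text{abelian}&\text{arbitrary}&n^2
\end{array}
$$
Here $\delta(X)$ does not depend on $n$. In the last three lines there is a single splitting field whose degree is at most the given number.

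The main result is the first line (Theorem \ref{main}). On an elliptic surface it is enough to divide by $n$ in the fibers. A K3 surface of Picard number one has no fibration. It is covered by curves of genus one, but the degree of such a covering may have factors in common with $n$. We use instead self-correspondences which multiply the holomorphic $2$-form by a prime $\ell$, up to sign. Correspondences of this kind, defined by contact conditions, were introduced by Voisin \cite{Vo}. The new point is that one of the two degrees can be made prime to $\ell$. We prove this by an intersection computation on a Hilbert scheme of points, using the results of Lehn \cite{Le} and Lehn--Sorger \cite{LS}.

We do not solve the generalized period--index problem in full. For surfaces of general type, and for arbitrary ramified classes, we get the exponent $2$ only asymptotically, on the powers of the surface (Proposition \ref{powers}). For K3 surfaces we do not know whether the factor $\delta(X)$ is needed at the primes dividing $\nu(X)$, nor whether the value $n^2$ is attained.

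Section \ref{basic} collects the formal properties of the index, and Section \ref{elliptic} treats genus one fibrations. The intersection number is computed in Section \ref{hilb} and applied to K3 surfaces in Section \ref{k3}. The remaining surfaces are discussed in Section \ref{other}.

\section{Basic results}\label{basic}

Surfaces are smooth, connected and projective over $\C$, or over a field isomorphic to $\C$. For a surface $X$ we regard $\Br(X)$ as a subgroup of $\Br(\C(X))$. We refer to \cite{CTS} for Brauer groups and to \cite{Hu} for K3 surfaces.

\begin{defi}
Let $F$ be a field of characteristic zero and $B\subset\Br(F)$ a finite subgroup. The \textbf{index} $\ind(B)$ is the greatest common divisor of the degrees of the finite extensions of $F$ which split $B$. For a surface $X$ we put $\ind_n(X)=\ind(\Br(X)[n])$.
\end{defi}

Equivalently, $\ind(B)$ is the least positive degree of a zero-cycle on the product of the Severi--Brauer varieties of the elements of $B$. We write $B_{F'}$ for the image of $B$ in $\Br(F')$.

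\begin{lemma}\label{formal}
Let $F'/F$ be a field extension.
\begin{itemize}
\item[i)] $\ind(B_{F'})$ divides $\ind(B)$.
\item[ii)] If $F'/F$ is finite, $\ind(B)$ divides $[F':F]\ind(B_{F'})$.
\item[iii)] The index of the $\ell$-primary part $B_\ell$ is a power of $\ell$, and $\ind(B)=\prod_\ell\ind(B_\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L$ splits $B$, then $L\otimes_FF'$ is a product of fields which split $B_{F'}$, and their degrees add up to $[L:F]$. This gives i), and ii) is clear. A class of $\ell$-power order has a splitting field of $\ell$-power degree. Splitting one class at a time, we see that the same holds for $B_\ell$, over any extension of $F$. So every splitting field of $B_\ell$ has an extension of degree prime to $\ell$ which splits $B$, and iii) follows.
\end{proof}

\begin{lemma}\label{special}
Let $\mathcal X$ be a smooth projective family of surfaces over $\C[[t]]$, with special fiber $X_0$ and geometric generic fiber $X_1$. Then $\ind_n(X_0)$ divides $\ind_n(X_1)$.
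\end{lemma}

\begin{proof}
By proper base change $H^2(\mathcal X,\mu_n)=H^2(X_0,\mu_n)$. So the image $B$ of this finite group in $\Br(\mathcal X)$ surjects onto $\Br(X_0)[n]$. Suppose that $\Br(X_1)[n]$ has a splitting field of degree $m$. After adjoining a root of $t$, there is an extension $L$ of degree $m$ of the function field of $\mathcal X$ which splits $B$. Let $R_1,\dots,R_s\subset L$ be the discrete valuation rings over the generic point of $X_0$, with ramification indices $e_i$ and residue degrees $f_i$. Since $\Br(R_i)\to\Br(L)$ is injective, $B$ vanishes on $R_i$. Hence the residue field of $R_i$ splits $\Br(X_0)[n]$. So $\ind_n(X_0)$ divides $\sum e_if_i=m$.
\end{proof}

\section{Elliptic fibrations and splitting fields}\label{elliptic}

\begin{prop}\label{genusone}
Let $K$ be the function field of a complex curve and $C$ a smooth projective curve of genus one over $K$. For each $n$ there is a connected \'etale cover $\pi:C'\to C$ of degree $n^2$ such that $\pi^*(\Br(C)[n])=0$.
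\end{prop}

\begin{proof}
Let $E$ be the Jacobian of $C$. By Tsen's theorem $\Br(K)=0$ and $H^2(K,E[n])=0$. So multiplication by $n$ is surjective on $H^1(K,E)$, and there is a torsor $C'$ with $n[C']=[C]$. It comes with a map $\pi:C'\to C$ which is a twisted form of multiplication by $n$.

The Hochschild--Serre spectral sequence and the degree sequence of $\Pic(C_{\bar K})$ give
$$\Br(C)\hookrightarrow H^1(K,\Pic(C_{\bar K}))=H^1(K,E)/\langle[C]\rangle,$$
and similarly for $C'$. The map $\pi^*$ is multiplication by $n$ on $\Pic^0=E$. Let $\alpha\in\Br(C)[n]$ be represented by $a\in H^1(K,E)$. Then $\pi^*\alpha$ is represented by $na$. Since $n\alpha=0$, we have $na\in\langle[C]\rangle\subset\langle[C']\rangle$, so $\pi^*\alpha=0$.
\end{proof}

\begin{prop}\label{covered}
Let $Y$ be a surface with a genus one fibration and $Y\dashrightarrow X$ a dominant rational map of degree $\delta$ to a surface. Then $\Br(X)[n]$ has a splitting field of degree $\delta n^2$. In particular:
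\begin{itemize}
\item[i)] if $X$ has a genus one fibration, there is a splitting field of degree $n^2$;
\item[ii)] if $X$ is a K3 surface, there is a splitting field of degree $\delta(X)n^2$, with $\delta(X)$ independent of $n$.
\end{itemize}
\end{prop}

\begin{proof}
After blowing up $Y$ we may assume that the map is a morphism. We pull back $\Br(X)[n]$ to the generic fiber of the fibration and apply Proposition \ref{genusone}. For ii) we use the theorem of Bogomolov and Mumford that every K3 surface is covered by a one-parameter family of curves of geometric genus one (cf.\ \cite[Chapter 13]{Hu}).
\end{proof}

Part i) applies to all K3 surfaces with $\rho\geq5$ (cf.\ \cite[Chapter 11]{Hu}).

\section{Complete intersections on a K3 surface}\label{hilb}

In this section $X$ is a K3 surface with $\Pic(X)=\Z H$, where $H$ is ample and $H^2=2d$. All the curves in $|H|\simeq\PP^{d+1}$ are integral, and $h^0(jH)=dj^2+2$ for $j\geq1$. Let $\omega$ be a holomorphic $2$-form with $\int_X\omega\bar\omega=1$. We fix an integer $k\geq2$ and put
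$$N=2dk,\qquad h=d(k-1)^2+2.$$

\subsection{A rational variety of dimension $N$}
On $|H|$, multiplication by the equation of the curve defines a vector bundle $\mathcal E$ of rank $N-d$:
$$0\to H^0((k-1)H)\otimes\OO(-1)\to H^0(kH)\otimes\OO\to\mathcal E\to0.$$
Let $\Lambda$ be the projective bundle of lines in $\mathcal E$. It is smooth of dimension $N$. Let $u$ be the pull-back of the hyperplane class of $|H|$ and let $v=c_1(\OO_\Lambda(1))$. The Segre class of $\mathcal E$ is $(1-u)^h$. So for a homogeneous polynomial $P$ of degree $N$ we have
\begin{equation}\label{integral}
\int_\Lambda P(u,v)=[u^{d+1}]\ P(u,1)(1-u)^h,
\end{equation}
where $[u^j]$ denotes the coefficient of $u^j$.

A point of $\Lambda$ is a curve $C\in|H|$ together with a non-zero section of $\OO_C(kH)$ up to scalars. As $C$ is integral, the section vanishes on a subscheme of length $N$. This defines a morphism $\iota:\Lambda\to X^{[N]}$ to the Hilbert scheme. For a line bundle $L$ on $X$, we denote by $L^{[N]}$ the tautological bundle of rank $N$ on $X^{[N]}$.

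\begin{lemma}\label{graph}
The class of the graph of $\iota$ in $\Lambda\times X^{[N]}$ is
$$c_N\big(H^{[N]}\otimes\OO(u)\big)\,c_N\big((kH)^{[N]}\otimes\OO(v)\big).$$
\end{lemma}

\begin{proof}
The equation of $C$ gives a section of the first bundle, which vanishes where $\xi\in X^{[N]}$ is contained in $C$. On this zero scheme the section of $\OO_C(kH)$ gives a section of the second bundle, which vanishes where $\xi$ is contained in the complete intersection. An inclusion between flat families of length $N$ is an equality, so the final zero scheme is the graph. It has codimension $2N$. Hence the $2N$ local equations form a regular sequence along it, and its class is the product of the two top Chern classes.
\end{proof}

\subsection{Products of tautological classes}
Let $\q_m(\gamma)$, for $m\geq1$ and $\gamma\in H^*(X,\C)$, be the creation operators of Nakajima \cite{Na}. For $\lambda=(\lambda_1,\dots,\lambda_s)$ with $\sum\lambda_i=N$ we write
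$$\q_\lambda(\gamma_1,\dots,\gamma_s)=\q_{\lambda_1}(\gamma_1)\cdots\q_{\lambda_s}(\gamma_s)|0\rangle\in H^*(X^{[N]},\C).$$
We need two known results. The first is Lehn's formula \cite[Theorem 4.6]{Le}, which in homogeneous form reads
$$\sum_Nc_N\big(L^{[N]}\otimes\OO(u)\big)=\exp\Big(\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\,\q_m(u+c_1(L))\Big)|0\rangle.$$
The second is the ring isomorphism of Lehn and Sorger \cite{LS},
$$H^*(X^{[N]},\C)\simeq\Big(\bigoplus_{\sigma\in S_N}H^*(X,\C)^{\otimes c(\sigma)}\sigma\Big)^{S_N},$$
where $c(\sigma)$ is the number of cycles of $\sigma$, fixed points included. Under this isomorphism Lehn's class is $\sum_\sigma(u+c_1(L))^{\otimes c(\sigma)}\sigma$, up to a twist by the sign character.

The product of a $\sigma$-term and a $\tau$-term is a $\sigma\tau$-term, computed separately on each orbit $O$ of $\langle\sigma,\tau\rangle$. One multiplies the classes attached to the cycles of $\sigma$ and $\tau$ in $O$ and the class $e^{g(O)}$, and pushes forward along the diagonal to the cycles of $\sigma\tau$ in $O$. Here $e=\pm c_2(X)$ and
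$$2g(O)=|O|+2-c(\sigma|_O)-c(\tau|_O)-c(\sigma\tau|_O).$$
Fix a permutation $\pi$ with cycles $\pi_1,\dots,\pi_s$ of lengths $\lambda_1,\dots,\lambda_s$. Together with Lemma \ref{graph}, these results give
\begin{multline}\label{sum}
\int_\Lambda\iota^*\q_\lambda(\gamma_1,\dots,\gamma_s)\\
=\int_\Lambda\ \sum_{\sigma\tau=\pi}\pm\prod_O\int_X(u+H)^{c(\sigma|_O)}(v+kH)^{c(\tau|_O)}\,e^{g(O)}\prod_{\pi_i\subset O}\gamma_i .
\end{multline}
For fixed $\lambda$, the sign of a term depends only on the number of orbits.

Suppose that all the $\gamma_i$ lie in $H^2(X,\C)$. For degree reasons, a term of \eqref{sum} vanishes unless each orbit has $g(O)=0$ and contains one or two cycles of $\pi$. The orbits that we need are counted by the Narayana polynomials
$$A_m(u,v)=\sum_{p=1}^m\frac1m\binom mp\binom m{p-1}u^pv^{m+1-p}\in\Z[u,v].$$

\begin{lemma}\label{count}
Let $\pi$ be a permutation of a set $O$. Consider the sum of $u^{c(\sigma)}v^{c(\tau)}$ over the factorizations $\pi=\sigma\tau$ which are transitive on $O$ and have $g(O)=0$.
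\begin{itemize}
\item[i)] If $\pi$ has cycle type $(m)$, the sum is $A_m$.
\item[ii)] If $\pi$ has cycle type $(m,1)$, the sum is $mA_m$.
\end{itemize}
\end{lemma}

\begin{proof}
In i) the factorizations correspond to the non-crossing partitions of $m$ points, whose blocks are the cycles of $\sigma$ \cite{Bi}. These are counted by the Narayana numbers \cite{Kr}.

In ii) let $*$ be the letter in the cycle of length $1$, and put $i=\tau(*)$, so that $\sigma(i)=*$. By transitivity $i\neq*$. Deleting $*$ from the cycles of $\sigma$ and $\tau$ gives a factorization of the $m$-cycle as in i), with the same numbers of cycles. Conversely, given such a factorization and any of the $m$ letters $i$, we insert $*$ after $i$ in $\sigma$ and before $i$ in $\tau$.
\end{proof}

\subsection{The computation modulo $\ell$}
Let $\ell$ be a prime which does not divide $2d$, and take $r$ with $\ell^r>d$. By Hensel's lemma $1-\ell/d$ has a square root in $\Z_\ell$ congruent to $-1$ modulo $\ell$. So we can choose $k\geq\ell$ such that
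\begin{equation}\label{choice}
k\equiv0\pmod\ell,\qquad d(k-1)^2+\ell\equiv d\pmod{\ell^r}.
\end{equation}
Then $M=N-2\ell$ is a non-negative multiple of $\ell$. We put
\begin{equation}\label{lambda}
\lambda=(\ell,\,1,\,\ell-1,\,\underbrace{1,\dots,1}_{M}).
\end{equation}

\begin{prop}\label{number}
With these choices
$$\int_\Lambda\iota^*\q_\lambda(\omega,\bar\omega,H,\dots,H)=\ell c,$$
where $c$ is an integer prime to $\ell$.
\end{prop}

\begin{proof}
We evaluate \eqref{sum} with Lemma \ref{count}. Since $\omega\cdot H=\bar\omega\cdot H=0$, in a non-zero term the first two cycles of $\pi$ form one orbit. This orbit contributes $\ell A_\ell$.

The other orbits define a partial matching of the last $M+1$ cycles. A matched pair has lengths $(m,1)$ and contributes $2d\,mA_m$. An unmatched cycle of length $m$ contributes
$$\int_XA_m(u+H,v+kH)\,H=2d\,D_m,\qquad D_m:=\frac{\partial A_m}{\partial u}+k\frac{\partial A_m}{\partial v}.$$
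So the integral is $\ell c$ with $c=\int_\Lambda A_\ell W\in\Z$, where $W\in\Z[u,v]$ is the signed sum, over all partial matchings, of the products of these contributions.

Divide the last $M$ cycles into blocks of size $\ell$, and let $(\Z/\ell\Z)^{M/\ell}$ act by rotating each block. Matchings in the same orbit have the same contribution. An invariant matching cannot join a member of a block to a cycle outside this block. It cannot join two members of one block either, since it would then be a perfect matching of a set of odd size. So the empty matching is the only invariant one, and
$$W\equiv\pm(2d)^{M+1}D_{\ell-1}D_1^M\pmod\ell.$$
As $\ell$ divides $k$, we have modulo $\ell$
$$A_\ell(u,1)\equiv u+u^\ell,\qquad D_1(u,1)=1+ku\equiv1,$$
$$D_{\ell-1}(u,1)\equiv\sum_{i=0}^{\ell-2}\binom{\ell-2}{i}\binom{\ell-1}{i}u^i\equiv(1-u)^{\ell-2}.$$
By \eqref{integral} we obtain
$$c\equiv\pm(2d)^{M+1}\,[u^d]\ (1+u^{\ell-1})(1-u)^{h+\ell-2}\pmod\ell.$$
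By \eqref{choice}, $h+\ell-2\equiv d\pmod{\ell^r}$. Moreover $(1-u)^{\ell^r}\equiv1-u^{\ell^r}\pmod\ell$ and $\ell^r>d$. So we may replace the exponent by $d$, and
$$c\equiv\pm(2d)^{M+1}\Big(1+\binom d{\ell-1}\Big)\pmod\ell.$$
By Lucas' theorem the last factor is congruent to $2$ if $d\equiv-1\pmod\ell$, and to $1$ otherwise. In both cases $c$ is prime to $\ell$.
\end{proof}

\section{The case of K3 surfaces}\label{k3}

\begin{prop}\label{corr}
Let $X$ be a K3 surface with $\Pic(X)=\Z H$ and $H^2=2d$, and let $\ell$ be a prime which does not divide $2d$. There are a surface $Y$ and two generically finite morphisms $x,z:Y\to X$ such that
\begin{itemize}
\item[i)] $\deg z$ is prime to $\ell$ and $\deg x=\ell^2\deg z$;
\item[ii)] $x^*\alpha=-\ell\,z^*\alpha$ for all $\alpha\in\Br(X)$.
\end{itemize}
\end{prop}

\begin{proof}
We keep the notation of Section \ref{hilb}, with $k$ and $\lambda$ as in \eqref{choice} and \eqref{lambda}, so that $s=M+3$. Let $\Gamma\in|H|$ be a smooth curve.

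\textit{Step 1: a cycle of dimension two.} Let $Q\subset X^{[N]}\times X^s$ be the closed set of the points $(\xi,x_1,\dots,x_s)$ such that the cycle of $\xi$ is $\sum\lambda_ix_i$. The composition of the correspondences which define the operators $\q_{\lambda_i}$ is a class in $\CH_{N+s}(Q)$, and it induces $\q_\lambda$. We take its refined pull-back along
$$\Lambda\times X\times X\times\Gamma^{s-2}\to X^{[N]}\times X^s,$$
which is a morphism of smooth varieties. The result is represented by an integral cycle $Z=\sum m_jZ_j$ of dimension two, whose components lie in the preimage of $Q$. Let $Y_j$ be a resolution of $Z_j$. We denote by $z_j,x_j:Y_j\to X$ its projections to the first and the second copy of $X$. By the projection formula and Proposition \ref{number},
\begin{equation}\label{total}
\sum_jm_j\int_{Y_j}z_j^*\omega\wedge x_j^*\bar\omega=\ell c.
\end{equation}

\textit{Step 2: the relations on each component.} Fix $j$, drop it from the notation, and let $F=\C(Y)$. Let $y_0,\dots,y_M:Y\to\Gamma$ be the other projections. The zero-cycle
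$$\ell z+x+(\ell-1)y_0+y_1+\dots+y_M$$
on $X_F$ is the intersection of a curve in $|H|$ and a curve in $|kH|$. So its class in $\CH_0(X_F)$ is $kH^2$, which is defined over $\C$.

Evaluation of $\alpha\in\Br(X)$ gives a homomorphism $\CH_0(X_F)\to\Br(F)$ (cf.\ \cite[Section 6.4]{CTS}). It vanishes on the classes defined over $\C$. It also vanishes on the $y_i$, because $\Br(\Gamma)=0$. This proves ii) for each component.

By Mumford's theorem \cite{Mu}, the $2$-form induced by $\omega$ on a family of rationally equivalent zero-cycles is zero. Since $y_i^*\omega=0$, we get $x^*\omega=-\ell z^*\omega$. With the convention that a non-dominant map has degree zero, it follows that
$$\deg x=\ell^2\deg z,\qquad\int_Yz^*\omega\wedge x^*\bar\omega=-\ell\deg z.$$

\textit{Step 3: the choice of a component.} Now \eqref{total} becomes $\sum m_j\deg z_j=-c$. As $c$ is prime to $\ell$, so is one of the numbers $\deg z_j$. We take $Y=Y_j$.
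\end{proof}

\begin{theorem}\label{main}
Let $X$ be a complex projective K3 surface and let $n$ be prime to $\nu(X)$. Then $\ind_n(X)$ divides $n^2$. In particular this holds if $X$ has a polarization of degree $2d$ and $n$ is prime to $2d$.
\end{theorem}

\begin{proof}
By Lemma \ref{formal} iii) we may assume that $n=\ell^a$, with $\ell$ a prime not dividing $\nu(X)$. There is $\beta\in\NS(X)$ with $\beta^2$ prime to $\ell$. We add to $\beta$ a sufficiently ample class divisible by $\ell$, and pass to the primitive class $H$ on the same ray. Then $H$ is ample and $H^2=2d$ is prime to $\ell$.

The pair $(X,H)$ has a deformation over $\C[[t]]$ whose geometric generic fiber has Picard group $\Z H$. The algebraic closure of $\C((t))$ is isomorphic to $\C$. So by Lemma \ref{special} we may assume that $\Pic(X)=\Z H$.

Let $x,z:Y\to X$ be as in Proposition \ref{corr}. Then
$$x^*\big(\Br(X)[\ell^a]\big)\subset z^*\big(\Br(X)[\ell^{a-1}]\big).$$
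By Lemma \ref{formal} i), applied to $z$, the index of the group on the right divides $\ind_{\ell^{a-1}}(X)$. By Lemma \ref{formal} ii), applied to $x$, the number $\ind_{\ell^a}(X)$ divides $\ell^2\deg z\cdot\ind_{\ell^{a-1}}(X)$. It is a power of $\ell$, so it divides $\ell^2\ind_{\ell^{a-1}}(X)$. We conclude by induction on $a$.
\end{proof}

\begin{rem}
Let $X$ be the double cover of $\PP^2$ branched along a smooth sextic. Then $\nu(X)=2$. The tangent lines of the sextic give a covering family of curves of genus one, and $30$ of them pass through a general point. So Proposition \ref{covered} and Theorem \ref{main} show that $\ind_n(X)$ divides $2n^2$ for every $n$.
\end{rem}

\begin{rem}
A very general K3 surface is expected to have no dominant rational self-map of degree greater than one (cf.\ \cite{De}). So one should not be able to arrange $\deg z=1$ in Proposition \ref{corr}. This is why our method bounds the greatest common divisor of the splitting degrees by $n^2$, and not their minimum.
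\end{rem}

\section{Other cases}\label{other}

\begin{prop}
Let $X$ be a surface which is neither of general type nor birational to a K3 surface. Then $\ind_n(X)$ divides $n^2$, and $\Br(X)[n]$ has a splitting field of degree at most $n^2$.
\end{prop}

\begin{proof}
The Brauer group is a birational invariant, and it vanishes for ruled surfaces. Enriques, bielliptic and properly elliptic surfaces have a genus one fibration, so Proposition \ref{covered} applies.

Let $X$ be abelian and let $S$ be its Kummer surface. The pull-back $\Br(S)\to\Br(X)$ is an isomorphism \cite[Proposition 1.3]{SZ}. Since $\rho(S)\geq17$, the surface $S$ has a genus one fibration, so $\Br(S)[n]$ has a splitting field $L$ of degree $n^2$. The factors of $L\otimes_{\C(S)}\C(X)$ split $\Br(X)[n]$, and their degrees add up to $n^2$.
\end{proof}

For an arbitrary surface, and for ramified classes, we have the following weaker statement.

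\begin{prop}\label{powers}
Let $U$ be a dense open subset of a surface $X$. Let $B_{m,n}\subset\Br(\C(X^m))$ be the group of the classes $\sum_{j=1}^m\mathrm{pr}_j^*\alpha$ with $\alpha\in\Br(U)[n]$. There are integers $e_m=2m+O(\sqrt m)$, independent of $n$, such that $\ind(B_{m,n})$ divides $n^{e_m}$.
\end{prop}

\begin{proof}
We may assume that $U$ is affine. Fix $x_0\in U(\C)$ and a very ample class $H$. Let $a\geq1$ be minimal with $\dim|aH|>m$. By Riemann--Roch $a^2H^2=2m+O(\sqrt m)$. Choose a linear system $P\subset|aH|$ of dimension $m$, consisting of curves through $x_0$ and containing a smooth one. Let $K=\C(P)$ and let $C/K$ be the intersection of the generic member with $U$. Exactly one member of $P$ passes through $m$ general points, so $\C(X^m)=K(C^m)$.

Let $V$ be the Galois module dual to $H^1(C_{\bar K},\Z/n\Z)$. It is free over $\Z/n\Z$, and by adjunction its rank is $e_m=a^2H^2+O(a)$. Let $\theta\in H^1(C,V)$ be the universal $V$-torsor, normalized to be trivial at $x_0$.

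Lift $\alpha\in\Br(U)[n]$ to $H^2(U,\mu_n)$. The restriction of this lift to $C$ vanishes at $x_0$, and $H^2(C_{\bar K},\mu_n)=0$ because $C$ is affine. By the Hochschild--Serre spectral sequence the restriction is therefore $b\cup\theta$, for some $b\in H^1(K,\mathrm{Hom}(V,\mu_n))$. Hence $\sum\mathrm{pr}_j^*\alpha$ is the image of $b\cup\sum\mathrm{pr}_j^*\theta$. It vanishes on the $V$-torsor over $C^m$ with class $\sum\mathrm{pr}_j^*\theta$. This torsor has degree $n^{e_m}$ and does not depend on $\alpha$.
\end{proof}

\end{document}
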